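\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\rout}{r_E^{\mathrm{out}}}
\newcommand{\rin}{r_E^{\mathrm{in}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension-free stability in the isodiametric inequality via polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp stability estimate of Maggi, Ponsiglione and Pratelli for the isodiametric inequality. It uses only the classical Blaschke--Santal\'o inequality and Jensen's inequality, and it yields the constant $3$ in every dimension. The same starting point gives their sharp uniform estimates.
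\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We write $B_r(x)$ for the open ball in $\R^n$ with center $x$ and radius $r$, and we abbreviate $B_r=B_r(0)$, $B(x)=B_1(x)$ and $B=B_1(0)$. According to the \emph{isodiametric inequality}, a measurable set $E\subset\R^n$ of diameter $2$ has Lebesgue measure $|E|\le|B|$. The gap is measured by the \emph{isodiametric deficit}
\[
\de(E)=\frac{|B|}{|E|}-1\,.
\]
Maggi, Ponsiglione and Pratelli \cite{MPP} showed, with optimal rates, that a small deficit forces $E$ to be close to a ball. They deduced this from stability theorems for the isoperimetric inequality. Here we give a proof that uses no earlier stability theorem.

\subsection*{The stability results}
Throughout, $E$ is measurable and $|E|>0$; if $|E|=0$, the deficit is infinite and there is nothing to prove. The main result is \cite[Theorem 1]{MPP}, with an absolute constant.

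\begin{theorem}\label{thm:main}
Let $E\subset\R^n$ have diameter $2$, and let $x$ be the barycenter of its convex hull. Then
\begin{equation}\label{main}
\frac{|E\Delta B(x)|}{|B|}\le 3\,\de(E)^{1/2}\,.
\end{equation}
\end{theorem}

In \cite{MPP} the constant is $181\,n^3(2-2^{1-1/n})^{-3/2}+1$, which grows like $n^{9/2}$. The constant $3$ is optimal up to a factor of at most $6$, as any set with $|E|=|B|/2$ shows.

The method also recovers \cite[Theorem 2]{MPP}, which concerns the quantities
\[
\begin{split}
\rout&=\inf\big\{r>0: E\subset B_{1+r}(x)\text{ for some }x\in\R^n\big\}\,,\\
\rin&=\inf\big\{r>0: B(x)\subset E+B_r\text{ for some }x\in\R^n\big\}\,.
\end{split}
\]

\begin{theorem}\label{thm:uniform}
There is a constant $K(n)$ such that every $E\subset\R^n$ of diameter $2$ satisfies, with $\de=\de(E)$,
\begin{equation}\label{outer}
\rout\le K(n)\cdot
\begin{cases}
\de^{1/2}&\text{if }n=2\,,\\
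\big(\de\max\{|\log\de|,1\}\big)^{1/2}&\text{if }n=3\,,\\
\de^{2/(n+1)}&\text{if }n\ge4\,,
\end{cases}
\end{equation}
where the right-hand side is read as $0$ if $\de=0$, and
\begin{equation}\label{inner}
\rin\le K(n)\,\de^{1/n}\,.
\end{equation}
\end{theorem}

Examples showing that these rates cannot be improved are given in \cite[Section 3]{MPP}, and we do not repeat them.

\subsection*{Strategy of the proof}
In \cite{MPP}, Cauchy's formula is used to bound the isoperimetric deficit of the convex hull of $E$ by $\de(E)$. The $L^1$ estimate then comes from the sharp quantitative isoperimetric inequality \cite{FuMP,FiMP}, of which further proofs are given in \cite{CL,HL}. The uniform estimates come from the theorems of Bonnesen and Fuglede \cite{Fuglede}. A second route, followed by B\"or\"oczky and Sagmeister \cite[Section 10]{BS}, starts from the quantitative Brunn--Minkowski inequality. One may also start from the $L^2$ estimates for support functions of Groemer and Schneider \cite{GS}, which rest on the Aleksandrov--Fenchel inequalities and on spherical harmonics.

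We look instead at the polar body. Suppose that $E$ sticks out of $B$ in some direction. By the diameter constraint, it then recedes at least as much in the opposite direction. In the volume of the polar body these two effects cancel to first order, and they leave a positive quadratic term. The Blaschke--Santal\'o inequality bounds that volume from above, so the quadratic term is controlled by the deficit.

It is classical that the Blaschke--Santal\'o inequality implies the isodiametric inequality; see Lutwak \cite{Lutwak} for a refinement of the latter in this spirit. What we add is the observation that the remainder in this implication already gives sharp stability. We have not found this observation, or a dimension-free constant in \eqref{main}, in the literature.

\subsection*{Connection between the isodiametric problem and polarity}
The polar of a convex body $F$ containing the origin in its interior is $F^\circ=\{y\in\R^n:x\cdot y\le1\text{ for all }x\in F\}$. We use the following textbook result \cite{Santalo,Schneider}.

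\begin{theorem*}[Blaschke--Santal\'o]
If $F\subset\R^n$ is a convex body with barycenter at the origin, then
\begin{equation}\label{BS}
|F|\,|F^\circ|\le|B|^2\,.
\end{equation}
\end{theorem*}

Neither the equality cases of \eqref{BS} nor any quantitative form of it will be needed. Theorems~\ref{thm:main} and~\ref{thm:uniform} are proved in Section~\ref{sec:proofs}. For completeness, Section~\ref{sec:BS} recalls Lehec's short derivation of \eqref{BS} from the one-dimensional Pr\'ekopa--Leindler inequality.

\section{Proof of the stability estimates}\label{sec:proofs}

Fix $E$ with $\diam(E)=2$, and set $\de=\de(E)$. The closed convex hull $F$ of $E$ is a convex body of diameter $2$. After a translation, its barycenter is the origin, which is then an interior point of $F$. Let
\[
h(\nu)=\max_{x\in F}x\cdot\nu\,,\qquad\nu\in\pa B\,,
\]
be its support function, so that $0<h\le2$. Let $\sigma$ be the uniform probability measure on $\pa B$. In polar coordinates, the set $\{t\nu:\nu\in\pa B,\ 0\le t\le\rho(\nu)\}$ has measure $|B|\int\rho^n\,d\sigma$.

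\begin{lemma}\label{lem:polar}
We have
\begin{equation}\label{two facts}
h(\nu)\,h(-\nu)\le1\quad\text{for all }\nu\in\pa B\,,\qquad\qquad
\int h^{-n}\,d\sigma\le1+\de\,.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $h(\nu)+h(-\nu)\le\diam(F)=2$. Since $F^\circ=\{t\nu:0\le t\le1/h(\nu)\}$, the integral equals $|F^\circ|/|B|$. By \eqref{BS}, this is at most $|B|/|F|\le|B|/|E|=1+\de$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M(\nu)=\max\{1,h(\nu),h(-\nu)\}^n$. We claim that
\begin{gather}
h(\nu)^{-n}+h(-\nu)^{-n}\ge M(\nu)+\frac1{M(\nu)}\,,\label{pair1}\\
\big(h(\nu)^n-1\big)_++\big(h(-\nu)^n-1\big)_+=M(\nu)-1\,.\label{pair2}
\end{gather}
Both are clear if $h(\nu)\le1$ and $h(-\nu)\le1$. If, say, $h(\nu)>1$, then $h(-\nu)\le1/h(\nu)<1$ by \eqref{two facts}. Hence $h(\nu)^n=M(\nu)$ and $h(-\nu)^{-n}\ge M(\nu)$, and the claim follows.

The function $\psi(t)=t+1/t-2=(t-1)^2/t$ is nonnegative, increasing and convex on $[1,\infty)$. Integrating \eqref{pair1} and using \eqref{two facts}, we obtain
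\begin{equation}\label{remainder}
\int\psi(M)\,d\sigma\le2\de\,.
\end{equation}
In particular $\de\ge0$, which is the isodiametric inequality. Thus $s=|E\setminus B|/|B|$ is at most $1$. A point $t\nu$ of $E\setminus B$ satisfies $1\le t\le h(\nu)$, so \eqref{pair2} gives
\[
2s\le2\int(h^n-1)_+\,d\sigma=\int M\,d\sigma-1\,.
\]
By Jensen's inequality and \eqref{remainder},
\[
\frac{(2s)^2}{3}\le\psi(1+2s)\le\psi\Big(\int M\,d\sigma\Big)\le2\de\,.
\]
Since $|E\Delta B|=2|E\setminus B|+|B|-|E|$, we conclude that
\[
\frac{|E\Delta B|}{|B|}=2s+\frac{\de}{1+\de}\le\Big(\sqrt6+\frac12\Big)\sqrt\de\le3\sqrt\de\,.\qedhere
\]
\end{proof}

For Theorem~\ref{thm:uniform} we also need a gradient bound, which follows by comparing $F^\circ$ with $-F$. The function $h$ is Lipschitz, and $\nabla$ will denote the tangential gradient on $\pa B$.

\begin{lemma}\label{lem:H1}
The function $u=(h-1)_+$ satisfies
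\[
\int\big(u^2+|\nabla u|^2\big)\,d\sigma\le2^{n+4}\,\de\,.
\]
\end{lemma}

\begin{proof}
As $0\le u\le1$ and $M\ge1+u$, we have $\psi(M)\ge u^2/2$. Hence $\int u^2\,d\sigma\le4\de$ by \eqref{remainder}.

Let $\rho(\nu)=\max\{t:-t\nu\in F\}$, so that $\int\rho^n\,d\sigma=|F|/|B|\ge1/(1+\de)$. Let $\nu$ be a point of differentiability of $h$, and choose $x\in F$ with $x\cdot\nu=h(\nu)$. The function $\mu\mapsto h(\mu)-x\cdot\mu$ attains its minimum over $\pa B$ at $\nu$, and therefore $x=h(\nu)\nu+\nabla h(\nu)$. Both $x$ and $-\rho(\nu)\nu$ lie in $F$, so at $\nu$ we have
\[
4\ge|x+\rho\,\nu|^2=(h+\rho)^2+|\nabla h|^2\ge4h\rho+|\nabla h|^2\,.
\]
It follows that $(h\rho)^n\le h\rho\le1-|\nabla h|^2/4$. Since $h\le2$, this gives $\rho^n\le h^{-n}-2^{-n-2}|\nabla h|^2$ almost everywhere. Integrating and using \eqref{two facts}, we find
\[
2^{-n-2}\int|\nabla h|^2\,d\sigma\le1+\de-\frac1{1+\de}\le2\de\,.
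\]
The lemma follows because $|\nabla u|\le|\nabla h|$ almost everywhere.
\end{proof}

The passage from an $H^1$ bound to a uniform bound follows an idea of Fuglede \cite{Fuglede}. The device of adding a smaller ball to $E$ in the inner estimate is taken from \cite{MPP}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $1+r=\max_{x\in F}|x|$. Then $\rout\le r$, and $0\le r\le1$ because $0\in F$ and $\diam(F)=2$. Below, $C$ denotes constants that depend only on $n$.

\smallskip
\noindent\emph{The outer estimate.} We prove \eqref{outer} with $r$ in place of $\rout$, and we may assume that $r>0$. Choose $e\in\pa B$ with $(1+r)e\in F$. Write points of $\pa B$ as $\nu=e\cos\theta+\omega\sin\theta$, with $\theta\in[0,\pi]$ and $\omega\in\pa B\cap e^\perp$. Then $d\sigma=c_n\sin^{n-2}\theta\,d\theta\,d\omega$, where $d\omega$ is the uniform probability measure and $c_n>0$.

Set $\theta_0=\sqrt{r/2}$, so that $\cos\theta_0\ge1-r/4\ge3/4$. On $\{\theta=\theta_0\}$ we have
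\[
h\ge(1+r)\cos\theta_0\ge1+\frac r2\,,\qquad\text{and hence}\qquad u\cos\theta\ge\frac{3r}8\,.
\]
On $\{\theta=\pi/2\}$ the function $u\cos\theta$ vanishes. For almost every $\omega$, integration along the meridian and the Cauchy--Schwarz inequality therefore give
\[
\begin{split}
\Big(\frac{3r}8\Big)^2&\le\Big(\int_{\theta_0}^{\pi/2}\big(u+|\nabla u|\big)\,d\theta\Big)^2\\
&\le2\int_{\theta_0}^{\pi/2}\frac{d\theta}{\sin^{n-2}\theta}\ \int_0^{\pi}\big(u^2+|\nabla u|^2\big)\sin^{n-2}\theta\,d\theta\,.
\end{split}
\]
We average over $\omega$, apply Lemma~\ref{lem:H1}, and use $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$. The result is
\[
r^2\le C\,\de\int_{\sqrt{r/2}}^{\pi/2}\theta^{2-n}\,d\theta\le C\,\de\cdot
\begin{cases}
1&\text{if }n=2\,,\\
1+|\log r|&\text{if }n=3\,,\\
r^{(3-n)/2}&\text{if }n\ge4\,.
\end{cases}
\]
For $n\ne3$ this is the desired bound. For $n=3$, either $r^2\le\de$, or $0<\de<r^2\le1$ and so $|\log r|\le|\log\de|$. In both cases the bound follows.

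\smallskip
\noindent\emph{The inner estimate.} The set $E\cup B_{1-r}$ has diameter $2$. By the isodiametric inequality,
\begin{equation}\label{holes}
|B_{1-r}\setminus E|\le|B|-|E|\le\de\,|B|\,.
\end{equation}
Let $t>\de^{1/n}$ and $x\in B$. If $r+t<1$, then the ball $B_t\big((1-r-t)x\big)$ is contained in $B_{1-r}$, so it meets $E$ by \eqref{holes}. Thus $x$ is at distance less than $r+2t$ from $E$. If $r+t\ge1$, then $x$ is at distance less than $3\le3(r+t)$ from every point of $E$. In either case $B\subset E+B_{3(r+t)}$, and consequently
\[
\rin\le3\big(r+\de^{1/n}\big)\,.
\]
Finally, $r\le C\de^{1/n}$. For $\de\le1$ this follows from the outer estimate, and for $\de\ge1$ it follows from $r\le1$. This proves \eqref{inner}.
\end{proof}

\section{The Blaschke--Santal\'o inequality}\label{sec:BS}

The argument in this section is due to Lehec \cite{Lehec}. The Pr\'ekopa--Leindler inequality on the line (see \cite{Schneider}) states that nonnegative integrable functions $a,b,c$ with $a(s)b(t)\le c(\frac{s+t}2)^2$ for all $s,t\in\R$ satisfy $\int a\int b\le(\int c)^2$. Take $a(s)=e^s\phi(e^s)$, $b(t)=e^t\chi(e^t)$ and $c(s)=\exp(s-e^{2s}/2)$. We find that, for nonnegative integrable $\phi$ and $\chi$,
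\begin{equation}\label{halfline}
\phi(s)\chi(t)\le e^{-st}\ \text{ for all }s,t>0
\qquad\Longrightarrow\qquad
\int_0^\infty\phi\int_0^\infty\chi\le\frac\pi2\,.
\end{equation}

\begin{lemma}\label{lem:functional}
Let $n\ge0$, and let $f,g:\R^n\to[0,\infty)$ be bounded Borel functions with compact support. If $f(x)g(y)\le e^{-x\cdot y}$ for all $x,y$, and $\int xf(x)\,dx=0$, then $\int f\int g\le(2\pi)^n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the conclusion is the hypothesis. Let $n\ge1$ and $\int g>0$. Choose a hyperplane orthogonal to $e_n$ that bisects the mass of $g$. Let $b_+$ and $b_-$ be the barycenters of the two halves, and let $z$ be the point where the segment $[b_-,b_+]$ crosses the hyperplane. Let $A$ be the shear, of determinant $1$, that fixes $e_n^\perp$ pointwise and sends $e_n$ to a multiple of $b_+-b_-$. Define
\[
\tilde g(y)=g(z+Ay)\,,\qquad\tilde f(x)=f(A^{-T}x)\,e^{z\cdot A^{-T}x}\,.
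\]
Then $\tilde f(x)\tilde g(y)\le e^{-x\cdot y}$ and $\int\tilde f\ge\int f(x)(1+z\cdot x)\,dx=\int f$. Moreover, the restrictions of $\tilde g$ to the two half-spaces $\{\pm y_n>0\}$ have mass $\frac12\int g$, and their barycenters lie on $\R e_n$.

For $x',y'\in\R^{n-1}$ set
\[
f_\pm(x')=\int_0^\infty\tilde f(x',\pm s)\,ds\,,\qquad g_\pm(y')=\int_0^\infty\tilde g(y',\pm t)\,dt\,.
\]
By \eqref{halfline} we have $f_\pm(x')g_\pm(y')\le\frac\pi2e^{-x'\cdot y'}$, and by construction $\int y'g_\pm(y')\,dy'=0$. The inductive hypothesis, applied to the pair $(g_\pm,\frac2\pi f_\pm)$, gives
\[
\frac12\int g\int f_\pm\le\frac\pi2\,(2\pi)^{n-1}\,.
\]
Adding these two inequalities yields $\int g\int\tilde f\le(2\pi)^n$.
\end{proof}

\begin{proof}[Proof of \eqref{BS}]
For a convex body $G$ with the origin in its interior, let $\|x\|_G=\inf\{t>0:x\in tG\}$. Polar coordinates give $\int e^{-\|x\|_G^2/2}\,dx=(2\pi)^{n/2}|G|/|B|$. For $R>0$ set
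\[
f(x)=e^{-\|x\|_F^2/2}\,1_{RF}(x)\,,\qquad g(y)=e^{-\|y\|_{F^\circ}^2/2}\,1_{RF^\circ}(y)\,.
\]
Since $x\cdot y\le\|x\|_F\|y\|_{F^\circ}$, we have $f(x)g(y)\le e^{-x\cdot y}$. The superlevel sets of $f$ are dilates of $F$, up to null sets, so $\int xf(x)\,dx=0$. Now apply Lemma~\ref{lem:functional} and let $R\to\infty$.
\end{proof}

\end{document}
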